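\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[A short proof of Kuhn's theorem]{A short proof of Kuhn's theorem on generic representations in nondescribing characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\F$ be a finite field, and let $K$ be a commutative ring in which the characteristic of $\F$ is a unit. Kuhn showed that a functor from finite dimensional $\F$--vector spaces to $K$--modules amounts to a sequence of $K[GL_n(\F)]$--modules, one for each $n \geq 0$. We give a short and self-contained proof, valid for all such $K$ at once.

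The key point is that a certain integer weight on matrices, found by Harman, Snowden, and Zelingher, sums to zero when one column varies. We deduce this in a few lines from the fact that $rs$ and $sr$ always have the same weight.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Fix a finite field $\F$, of order $q$ and characteristic $p$, and a commutative ring $K$. All vector spaces will be finite dimensional and over $\F$. A \emph{generic representation} is a functor $F$, not necessarily additive, from vector spaces to $K$--modules. These functors form a $K$--linear abelian category $\Rep(\F;K)$, with kernels and cokernels computed objectwise.

Each generic representation $F$ determines $K[GL_n(\F)]$--modules
$$ \Theta_n(F) = \{x \in F(\F^n) \mid F(f)(x) = 0 \text{ for all noninjective } f: \F^n \ra V\}. $$
Our subject is the following theorem of N.~J.~Kuhn \cite[Theorem 1.1]{kuhn}.

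\begin{thm} \label{main thm}
Suppose that $p$ is a unit in $K$. Then the functor
$$ \Theta = (\Theta_n)_{n \geq 0}: \Rep(\F;K) \longrightarrow \prod_{n=0}^{\infty} K[GL_n(\F)]\text{--modules} $$
is an equivalence of $K$--linear abelian categories.
\end{thm}

Kuhn derived this by Morita theory from a theorem of L.~G.~Kov\'acs \cite{kovacs}, which carries the difficulty: in the semigroup ring $K[M_n(\F)]$, the ideal $K[\Sing_n(\F)]$ spanned by the singular matrices has a unit. Kov\'acs' work was preceded by an announcement of Faddeev, and by results of Okni\'nski and Putcha \cite{op} in characteristic zero. Three other approaches have appeared since, each written for a field $K$.
\begin{itemize}
\item Steinberg \cite{steinberg} found a much easier proof of Kov\'acs' theorem, by showing that $K[M_n(\F)]$ is a Frobenius algebra.
\item Gaujal \cite{gaujal} gave a functorial proof of Kuhn's theorem that is independent of Kov\'acs' work; see the introduction to \cite{dg}.
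\item Harman, Snowden, and Zelingher \cite{hsz} found a closed formula for the unit, which they proved by enumerating matrices.
\end{itemize}

We take from \cite{hsz} the formula, and nothing of its proof. Our contribution is to observe that its coefficients behave like a trace, and that this reduces its verification to a short induction in which only one nontrivial cancellation occurs. We then check directly that $\Theta$ is an equivalence. The argument quotes no result beyond elementary linear algebra. In particular, it uses no normal forms, characters, structure theory of algebras or monoids, or Morita theory.

The complete proof is in \S\ref{proof sec}. In \S\ref{remarks sec} we relate it to the earlier ones.

\section{Proof of the theorem} \label{proof sec}

Throughout, $p$ is a unit in $K$. We write $K[X]$ for the free $K$--module with basis $\{[x] \mid x \in X\}$, and extend composition of linear maps bilinearly, so that $[f][g] = [fg]$. For $F \in \Rep(\F;K)$ we write $[f]x$ for $F(f)(x)$. This makes $F(\F^n)$ a left $K[M_n(\F)]$--module.

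\subsection{A formula of Harman, Snowden, and Zelingher}

Let $\mu(k) = (-1)^k q^{k(k-1)/2}$. These integers are units in $K$, and
\begin{equation} \label{mu eq}
\mu(n) + q^{n-1}\mu(n-1) = 0 \quad \text{for } n \geq 1.
\end{equation}

\begin{defn}
The \emph{weight} of an endomorphism $a$ of a vector space is
$$ w(a) =
\begin{cases}
\mu(k) & \text{if, for some $m$, $a^{m+1} = a^m$ and this map has rank $k$,} \\
0 & \text{if $a^{m+1} \neq a^m$ for all $m$.}
\end{cases} $$
We let
$$ e_n = \frac{1}{\mu(n)} \sum_{a \in M_n(\F)} w(a)[a] \ \in \ K[M_n(\F)]. $$
\end{defn}

The identity of an $n$--dimensional space has weight $\mu(n)$, and every other automorphism has weight $0$.

\begin{prop} \label{key prop}
The elements $e_n$ have the following properties.
\begin{itemize}
\item[(a)] $e_n - [1]$ is a linear combination of singular matrices.
\item[(b)] $e_n[f] = 0$ if $f: V \ra \F^n$ is not surjective.
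\item[(c)] $[f]e_n = 0$ if $f: \F^n \ra V$ is not injective.
\end{itemize}
\end{prop}

This will be proved in \S\ref{key proof sec}, after we have deduced the theorem from it.

\subsection{The inverse functor}

Let $\Inj(\F^k,V)$ be the set of injective linear maps $\F^k \ra V$. The noninjective maps span a subfunctor of $V \mapsto K[\Hom(\F^k,V)]$, and we regard $V \mapsto K[\Inj(\F^k,V)]$ as the quotient functor. Thus a linear map $f$ sends $[j]$ to $[fj]$ when $fj$ is injective, and to $0$ otherwise. The group $GL_k(\F)$ acts on the right by composition.

\begin{defn}
Given a sequence $N = (N_k)_{k \geq 0}$ of left $K[GL_k(\F)]$--modules, define $\Psi(N) \in \Rep(\F;K)$ by
$$ \Psi(N)(V) = \bigoplus_{k \geq 0} K[\Inj(\F^k,V)] \otimes_{K[GL_k(\F)]} N_k. $$
\end{defn}

Both $\Theta$ and $\Psi$ are $K$--linear. We show that they are inverse equivalences.

\subsection{Proof of Theorem \ref{main thm}} \label{thm proof sec}

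By (c), $e_n$ maps $F(\F^n)$ into $\Theta_n(F)$, and by (a) it fixes each element of $\Theta_n(F)$. So $\Theta_n(F) = e_nF(\F^n)$ is a direct summand of the $K$--module $F(\F^n)$, naturally in $F$. Hence $\Theta$ is exact.

\medskip
\noindent\emph{Step 1: if $\Theta(F) = 0$, then $F = 0$.}
Suppose inductively that $F(\F^k) = 0$ for all $k<n$. A singular $n \times n$ matrix factors through one of these spaces $\F^k$, and so acts as zero on $F(\F^n)$. By (a), $F(\F^n) = e_nF(\F^n) = 0$.

\medskip
\noindent\emph{Step 2: $N \simeq \Theta\Psi(N)$.}
Consider the summands of $\Psi(N)(\F^n)$. Those with $k>n$ are zero, and those with $k<n$ are killed by $e_n$, by (b). The summand with $k=n$ is a copy of $N_n$ on which singular matrices act as zero, so $e_n$ acts on it as the identity, by (a). Thus $x \mapsto [1] \otimes x$ defines a natural isomorphism $\eta_N: N \ra \Theta\Psi(N)$.

\medskip
\noindent\emph{Step 3: $\Psi\Theta(F) \simeq F$.}
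Define $\epsilon_F: \Psi\Theta(F)(V) \ra F(V)$ by
$$ \epsilon_F([j] \otimes x) = [j]x, \qquad j \in \Inj(\F^k,V), \ x \in \Theta_k(F). $$
This is natural in $F$. It is also natural in $V$, because $[fj]x = 0$ whenever $fj$ is not injective. The composite $\Theta(\epsilon_F) \circ \eta_{\Theta(F)}$ is the identity, so $\Theta(\epsilon_F)$ is an isomorphism by Step 2. Being exact, $\Theta$ therefore kills the kernel and cokernel of $\epsilon_F$, and both vanish by Step 1. \qed

\subsection{Proof of Proposition \ref{key prop}} \label{key proof sec}

We begin with the trace property.

\begin{lem} \label{trace lem}
For linear maps $r: U \ra V$ and $s: V \ra U$, one has $w(rs) = w(sr)$. In particular, an endomorphism of $V$ keeps its weight when it is restricted to a subspace containing its image, or when $V$ is divided by a subspace of its kernel.
\end{lem}

\begin{proof}
We have $(rs)^{m+1} = r(sr)^ms$. So if the powers of $sr$ are eventually constant, of rank $k$, then the powers of $rs$ are eventually constant, of rank at most $k$. Exchanging $r$ and $s$ completes the proof of the first statement. For the second, take $r$ to be the inclusion, or $s$ to be the quotient map.
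\end{proof}

\begin{lem} \label{sum lem}
Let $H$ be a hyperplane in $V$, and let $\phi: H \ra V$ be linear. Let $S(\phi)$ be the sum of the weights of all endomorphisms of $V$ that extend $\phi$. Then $S(\phi) = 0$.
\end{lem}

\begin{proof}
Given any $v \in V \setminus H$, an extension $a$ is specified by a free choice of $a(v) \in V$. If $\phi$ is injective, then $a$ is singular exactly when $a(v) \in \phi(H)$, and then $a$ has image $\phi(H)$. We use induction on $n = \dim V$. There are three cases, and only the first occurs when $n=1$.

\medskip
\noindent\emph{Case 1: $\phi$ is an automorphism of $H$.}
There are $q^{n-1}$ singular extensions, each of weight $w(\phi)$ by Lemma \ref{trace lem}. If $\phi \neq 1_H$, then $w(\phi) = 0$ and $1_V$ is not an extension, so every term of $S(\phi)$ is zero. If $\phi = 1_H$, then $S(\phi) = \mu(n) + q^{n-1}\mu(n-1) = 0$.

\medskip
\noindent\emph{Case 2: $\phi$ is injective, with image $H' \neq H$.}
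Here $1_V$ is not an extension, so only the singular extensions contribute. The subspace $H \cap H'$ is a hyperplane in $H'$; let $\phi': H \cap H' \ra H'$ be the restriction of $\phi$. Choose $v \in H' \setminus H$. The singular extensions of $\phi$, and the endomorphisms of $H'$ extending $\phi'$, are both specified by a free choice in $H'$ of the image of $v$. So $a \mapsto a|_{H'}$ is a bijection between them, and it preserves weights by Lemma \ref{trace lem}. Thus $S(\phi) = S(\phi')$, which is zero by induction.

\medskip
\noindent\emph{Case 3: $\phi$ has kernel $L \neq 0$.}
Let $\bar\phi: H/L \ra V/L$ be the induced map. Each extension $a$ of $\phi$ kills $L$, and so induces an extension $\bar a$ of $\bar\phi$, of the same weight by Lemma \ref{trace lem}. Since $\bar a$ is specified by $a(v)$ modulo $L$, each extension of $\bar\phi$ arises exactly $|L|$ times. Thus $S(\phi) = |L|\,S(\bar\phi)$, which is zero by induction.
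\end{proof}

The proposition now follows. Property (a) holds because the identity matrix has weight $\mu(n)$ and the other invertible matrices have weight $0$. In (b), the map $f$ factors through the inclusion $i: H \ra \F^n$ of some hyperplane, and
$$ \mu(n)\, e_n[i] = \sum_{a \in M_n(\F)} w(a)\,[a|_H] = \sum_{\phi: H \ra \F^n} S(\phi)\,[\phi] = 0. $$
In (c), we may assume that $V = \F^m$. Transposing matrices preserves weights, and so fixes $e_n$. It also reverses products and turns noninjective maps into nonsurjective ones, so (c) is the transpose of (b). \qed

\section{Remarks and related work} \label{remarks sec}

\subsection{On Kov\'acs' unit and Kuhn's equivalence}

Proposition \ref{key prop} shows that $[1] - e_n$ is a two sided unit for $K[\Sing_n(\F)]$, so Kov\'acs' theorem has been reproved along the way. As units are unique, $e_n$ is the idempotent called $e_n^G$ in \cite{kuhn}. Kuhn's equivalence sends $F$ to the modules $\Hom(P_ne_n^G,F)$, where $P_n(V) = K[\Hom(\F^n,V)]$. By Yoneda's lemma these are the modules $e_nF(\F^n) = \Theta_n(F)$. Thus Theorem \ref{main thm} gives the same natural equivalence as his.

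Note also that Lemma \ref{sum lem} is an identity in $\Z$. The hypothesis on $K$ is used only to divide by $\mu(n)$ in the definition of $e_n$.

\begin{ex}
We have $e_0 = [1]$, $e_1 = [1] - [0]$, and
$$ e_2 = [1] \ - \ \frac{1}{q} \sum_{\substack{a \text{ idempotent} \\ \text{of rank } 1}} [a] \ + \ \frac{1}{q} \sum_{a \text{ nilpotent}} [a]. $$
For $q=2$, the coefficients of $[1]-e_2$ are $1/2$ on the idempotents of rank one, and $-1/2$ on the nilpotent matrices, zero included. This agrees with the calculation in \cite[\S 3.1]{kuhn}.
\end{ex}

\subsection{Sources of the ingredients}

The matrices of nonzero weight are those that Kov\'acs calls semi-idempotent, and it was his discovery that the unit is a linear combination of them. The coefficients come from \cite[Theorem 1.1]{hsz}, with $r = n-1$; this case is written out in \cite[\S 2.5]{zelingher}. The statement of Lemma \ref{sum lem} is essentially a count made in \cite[\S 3.3]{hsz}, which compares the numbers of semi-idempotent extensions of two consecutive stable ranks. It is the proof of that lemma which we believe to be new.

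Lemma \ref{trace lem} is an easy case of the classical comparison of $rs$ with $sr$ \cite{flanders}. The functors $\Theta$ and $\Psi$ are concrete forms of Kuhn's, and the argument of \S\ref{thm proof sec} follows a pattern familiar from theorems of Dold--Kan type; compare \cite{pirashvili, ls}.

\subsection{Comparison with earlier proofs}

Kov\'acs' proof, of which there is an exposition in \cite[\S 5.6]{book}, looks for the unit as a combination of conjugacy class sums, and must show that the resulting linear equations can be solved. Here no conjugacy classes are classified and no equations are solved.

The count in \cite{hsz} puts a partially defined linear map into a normal form, using results from \cite[\S 5.6]{book}, and then enumerates its extensions with Jordan blocks and companion matrices. That work yields more, namely the units of all the rank ideals. For Theorem \ref{main thm}, however, the numbers of extensions are not needed. The trace property reduces every $\phi$ to an automorphism of a hyperplane, where the only thing to check is (\ref{mu eq}).

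Steinberg's proof is the shortest earlier one known to us. It constructs a Frobenius form on $K[M_n(\F)]$ from an additive character, and then appeals to the structure theory of regular monoids whose algebras are Frobenius; see \cite[Theorem 15.6]{book}. To reach Theorem \ref{main thm} by this route, one must still pass from fields to general rings $K$, and then from the semigroup ring to the functor category. In our proof, \S\ref{key proof sec} replaces the Frobenius form, the structure theorem, and the change of rings. The three steps of \S\ref{thm proof sec} replace Kuhn's decomposition of the projectives $P_n$, his calculation of the maps between their summands, and the Morita theorem.

\end{document}
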